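\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\im}{im}
\newcommand{\bd}{\partial}
\newcommand{\HH}{\mathbf{H}^2}
\newcommand{\Z}{\mathbf{Z}}
\title{Splitting homomorphisms of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K30; Secondary: 57K20, 57M07, 20E05}
\keywords{Splitting homomorphism, Heegaard splitting, simple loop, subdirect product}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
Stallings, Jaco, and Myers expressed the Poincar\'e and Geometrization Conjectures as statements about homomorphisms from a genus $g$ surface group to a product of two free groups of rank $g$. We determine all pairs of ranks for which these statements are true. They hold when both ranks are $g$ or one factor is cyclic. In every other case there are infinitely many inequivalent epimorphisms which kill no essential simple closed curve. We also determine which subdirect products of two free groups are images of homomorphisms killing no such curve. Every genus above the least conceivable one suffices, and this bound is sharp.
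\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, oriented surface of genus $g\geq2$, and let $F_1$ and $F_2$ be free groups of ranks $m$ and $n$. A \textit{splitting homomorphism of type} $(g;m,n)$ is a homomorphism $\varphi=\varphi_1\times\varphi_2:\pi_1(S)\to F_1\times F_2$ both of whose coordinates are onto. Necessarily $m,n\leq g$. We write
\[ N_i=\ker\varphi_i,\qquad N=N_1N_2,\qquad Q(\varphi)=\pi_1(S)/N. \]
An \textit{essential factorization} of $\varphi$ is a factorization through a homomorphism $\pi_1(S)\to A*B$ whose image lies in no conjugate of $A$ or $B$. One exists exactly when $\varphi$ kills an essential simple closed curve. Two splitting homomorphisms are \textit{equivalent} if they differ by isomorphisms of the surface group and of the two factors.

Type $(g;g,g)$ corresponds to Heegaard splittings of closed 3-manifolds. Stallings \cite{St} and Jaco \cite{Ja} used this to turn the Poincar\'e Conjecture into algebra. Myers \cite[Theorems 1.2--1.4]{My} did the same for the Geometrization Conjecture, for its finite fundamental group case, and for its union with the Virtual Bundle Conjecture. Since these were proved by Perelman \cite{Pe} and Agol \cite{Ag}, the present state of affairs is as follows. As in \cite{My}, a subgroup $H$ is \textit{good} if it is non-trivial and finitely generated and its normalizer modulo $H$ contains an element of infinite order.

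\begin{thm}[Stallings--Jaco, Myers, Perelman, Agol]\label{known}
Let $\varphi$ be a splitting homomorphism of type $(g;g,g)$, $g\geq3$, with no essential factorization. Then
\begin{enumerate}
\item[(a)] $\varphi$ is not onto;
\item[(b)] $\im\varphi$ has infinite index in $F_1\times F_2$;
\item[(c)] $Q(\varphi)$ contains $\Z\oplus\Z$ or is isomorphic to a discrete, non-trivial, torsion-free subgroup of $SL(2,\mathbf{C})$;
\item[(d)] $Q(\varphi)$ has a good subgroup. \hfill\qedsymbol
\end{enumerate}
\end{thm}

All four assertions make sense for every type. Our first result decides each of them for every type.

\begin{thm}\label{types}
Let $g\geq3$ and $0\leq n\leq m\leq g$. Each assertion of Theorem \ref{known} is true for type $(g;m,n)$ if and only if $n\leq1$ or $n=g$. For every other type there are infinitely many inequivalent splitting epimorphisms with no essential factorization.
\end{thm}

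Thus the algebraic Poincar\'e Conjecture becomes false as soon as one rank is lowered by one, already in type $(3;3,2)$. The second result treats an arbitrary image.

\begin{thm}\label{images}
Let $\varphi$ be a splitting homomorphism of type $(g;m,n)$, and let $P=\im\varphi$.
\begin{enumerate}
\item If $\min(m,n)\leq1$, or if $Q(\varphi)$ is free of rank $\min(m,n)$, then every splitting homomorphism with image $P$ has an essential factorization.
\item Otherwise, in every genus $g'>g$ there are infinitely many inequivalent splitting homomorphisms with image $P$ and no essential factorization.
\end{enumerate}
\end{thm}

By Theorem \ref{known}(a) one cannot allow $g'=g$. For a given $P$ only the least genus in which $P$ occurs is left undecided, and Theorem \ref{types} supplies that genus for $P=F_1\times F_2$ when it is at least three. (In genus two the Stallings--Jaco theorem applies.) In contrast with (c) and (d), there is no restriction at all on the finitely presented group $Q(\varphi)$.

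\begin{cor}\label{groups}
Let $Q$ have a presentation with $n\geq2$ generators and $l\geq1$ non-trivial relators. For every $g>n+\lceil l/2\rceil$ there is a splitting homomorphism $\varphi$ of type $(g;n,n)$ with $Q(\varphi)\cong Q$ and no essential factorization.
\end{cor}

The Poincar\'e Conjecture is also equivalent to the uniqueness of the splitting epimorphism of each type $(g;g,g)$; see Hempel \cite{He}. This version too can be settled in all ranks.

\begin{cor}\label{count}
Let $g\geq2$ and $0\leq n\leq m\leq g$. The splitting epimorphisms of type $(g;m,n)$ form one equivalence class if $n=0$, or if $m=g$ and $n\in\{1,g\}$. Otherwise they form infinitely many.
\end{cor}

Earlier work has concentrated on full rank. Ol'shanskii \cite{Ol} constructed a family of epimorphisms of type $(g;g,g)$ as a test of uniqueness. Kharlampovich and Vdovina \cite{KV1,KV2} have recently shown, without Perelman's theorem, that these and others are standard. Extensions to links and 4-manifolds are described in \cite{BKKLR}. Non-injective homomorphisms killing no simple loop do not exist between closed orientable surface groups \cite{Ga}, but are known for finite groups \cite{Li}, limit groups \cite{Lo}, and $PSL(2,\mathbf{R})$ \cite{Ma}. For products of free groups any irreducible Heegaard splitting gives an example. The difficulty here is to prescribe the image, and we know of no earlier example which is onto.

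We remove simple loops from the kernel by composing $\varphi_2$ with a high power of a Dehn twist, as Casson and Gordon did for Heegaard splittings (see the appendix of \cite{MS}). Their construction uses a curve whose complement is incompressible on both sides, but to control the image we need homomorphisms which are not injective on that complement. We use instead a condition on simple geodesics alone, modeled on Minsky's primitive stability \cite{Mi} and its analogue for closed surfaces \cite{TW}. The main point is that this condition survives the elimination of a free generator, and that one has considerable freedom in how the generator is eliminated.

Section 2 collects background lemmas. Section 3 introduces the condition, and Section 4 shows how to eliminate a generator. Section 5 finds the twisting curves. Sections 6 and 7 prove Theorems \ref{images} and \ref{types}, respectively, together with the corollaries.

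Throughout, a \textit{curve} is an essential simple closed curve, a \textit{multicurve} is a union of disjoint non-parallel curves, and a \textit{multitwist} is a product of powers of Dehn twists about disjoint curves. Free groups occurring as targets have finite rank. When only the triviality of an element is at issue we identify it with its conjugacy class.

\section{Handlebodies and splitting homomorphisms}

\begin{lem}[Grigorchuk--Kurchanov]\label{standard}
Let $\psi:\pi_1(S)\to F$ be an epimorphism onto a free group of rank $n$. Then $n\leq g$, and $\pi_1(S)$ has standard generators $a_1,b_1,\dots,a_g,b_g$ such that $\psi(b_1),\dots,\psi(b_n)$ is a basis of $F$ and the remaining generators normally generate $\ker\psi$.
\end{lem}

\begin{proof} See \cite{GK}, and also \cite[Section 2]{LR}. \end{proof}

In particular $\ker\psi$ contains the meridians of a handlebody bounded by $S$.

\begin{lem}[Stallings]\label{loop}
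A splitting homomorphism has an essential factorization if and only if its kernel contains a curve.
\end{lem}

\begin{proof}
The argument of \cite{St} does not involve the ranks. Killing a curve turns $\pi_1(S)$ into a non-trivial free product. Conversely, realize $\pi_1(S)\to A*B$ by a map to a $K(A,1)$ and a $K(B,1)$ joined by an arc. Make it transverse to the midpoint of the arc, and remove the inessential circles of the preimage by a homotopy. If the factorization is essential some circle remains, and it lies in the kernel.
\end{proof}

\begin{lem}\label{fiber}
Let $\varphi$ have type $(g;m,n)$ and image $P$.
\begin{enumerate}
\item $P=\{(\varphi_1(x),\varphi_2(y)) : x^{-1}y\in N\}$, and $[F_1\times F_2:P]=|Q(\varphi)|$.
\item $Q(\varphi)$ is the quotient of $F_1*F_2$ by the relations $\varphi_1(x)=\varphi_2(x)$, $x\in\pi_1(S)$. Hence it depends only on $P$.
\item The following are equivalent: $N_1\subset N_2$; $P$ meets $1\times F_2$ trivially; $Q(\varphi)$ is free of rank $n$.
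\end{enumerate}
\end{lem}

\begin{proof}
If $y=xk_1k_2$ with $k_i\in N_i$, then $(\varphi_1(x),\varphi_2(y))=\varphi(xk_1)$. This gives the description of $P$. It follows that $(\varphi_1(x),\varphi_2(y))\mapsto xy^{-1}N$ induces a bijection from the left cosets of $P$ to $Q(\varphi)$, as in \cite[Lemma 3.1]{My}. Part (2) holds because the $\varphi_i$ are onto. For (3), note that $P\cap(1\times F_2)=1\times\varphi_2(N_1)$, that $Q(\varphi)\cong F_2/\varphi_2(N_1)$, and that $F_2$ is Hopfian.
\end{proof}

Let $\iota(\varphi)$ be the least geometric intersection number of a curve in $N_1$ with a curve in $N_2$. By the Dehn--Nielsen theorem it is an invariant of equivalence. If $\iota(\varphi)>0$, then by Lemma \ref{loop} there is no essential factorization. Our infinite families will be sequences along which $\iota$ tends to infinity.

\section{Taut homomorphisms}

Give $S$ a hyperbolic metric, so that $\pi=\pi_1(S)$ acts on $\HH$, and take curves to be geodesics. Two geodesics \textit{cross} if they meet transversely. A complete geodesic in $\HH$ is \textit{simple} if it crosses none of its translates. Fix a compact fundamental polygon $D$ and a point $o\in D$.

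Let $\psi:\pi\to F$ be a homomorphism to a free group, with Cayley tree $X$ and word length $|\cdot|$. Choose a continuous equivariant map $f:\HH\to X$. We call $\psi$ \textit{undistorted} on a $\pi$-invariant set $\Lambda$ of geodesics if there are $a,b>0$ such that
\begin{equation}\label{qg}
d(f(x),f(y))\geq a\,d(x,y)-b\qquad\text{for all } \ell\in\Lambda \text{ and } x,y\in\ell.
\end{equation}
Since $f(D)$ is bounded, it is equivalent to ask, with other constants, that $|\psi(\gamma)|\geq a\,d(o,\gamma o)-b$ whenever a member of $\Lambda$ meets both $D$ and $\gamma D$. Injective homomorphisms between free groups of finite rank are quasi-isometric embeddings. So the condition does not depend on the basis of $F$, and is preserved when $\psi$ is followed by such an injection.

We call $\psi$ \textit{taut along} a curve $c$ if it is undistorted on the set of simple geodesics which cross no lift of $c$. We call $\psi$ \textit{injective off} a multicurve $C$ if it is injective on the fundamental group of each component of $S-C$.

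We measure twisting by a version of the annular projection of \cite{MM}. Suppose that a geodesic crosses a lift $\tilde c$ of a curve $c$. Orient $\tilde c$, project the left and right endpoints of the geodesic orthogonally to $\tilde c$, and let $x_L$ and $x_R$ be the resulting coordinates, with the length of $c$ as unit. The \textit{slope} of the crossing is $x_R-x_L$. It is independent of the orientation of $\tilde c$ and varies continuously with the geodesic. Let $\tau_C$ be the product of the Dehn twists, all in the same direction, about the components of $C$.

\begin{lem}\label{slope}
\begin{enumerate}
\item For a closed geodesic $\alpha$, the crossings of $\tau_C^k(\alpha)$ with each component of $C$ correspond to those of $\alpha$. Corresponding slopes differ in absolute value by at least $|k|-2$.
\item There is a constant $E=E(c)$ such that closed geodesics having crossings with $c$ of slopes $\sigma$ and $\sigma'$ cross each other at least $|\sigma-\sigma'|-E$ times.
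\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the region of $\HH$, complementary to the lifts of $C$, which adjoins $\tilde c$ on the left. Lift $\tau_C$ so that it is the identity on this region away from its boundary. In the coordinates $x_L$ and $x_R$ the lift acts at infinity by two increasing homeomorphisms of $\mathbf R$ which commute with $x\mapsto x+1$. The first has a fixed point, and the second moves some point by $\pm1$. Their $k$th powers are therefore within distance one of $x\mapsto x$ and $x\mapsto x\pm k$.

(2) Fix an embedded collar of $c$. The parts of a crossing geodesic outside the lifted collar have projections to $\tilde c$ of bounded length. So the two closed geodesics contain arcs across the collar which wind $\sigma$ and $\sigma'$ times, up to bounded error. These arcs provide the crossings.
\end{proof}

\begin{lem}\label{bounded}
\begin{enumerate}
\item If $\psi$ is injective off $C$, then there is an $M$ such that every closed geodesic in $\ker\psi$ has a crossing with $C$ whose slope lies in $[-M,M]$. If $C$ is a single curve, then $\psi$ is taut along it.
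\item If $\psi$ is taut along $c$, then there is an $M$ such that every curve in $\ker\psi$ has a crossing with $c$ whose slope lies in $[-M,M]$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1) let $\Lambda$ consist of all geodesics crossing no lift of $C$. Each lies in the closure of a complementary region. These closures are convex and fall into finitely many orbits. The stabilizer of each is a free group of finite rank which acts cocompactly on it and on which $\psi$ is injective. Hence $\psi$ is undistorted on $\Lambda$, which proves the assertion about tautness. In case (2) put $C=c$, and let $\Lambda$ consist of the simple geodesics crossing no lift of $c$. In both cases put $R=(b+1)/a$, with $a,b$ as in \eqref{qg}.

Suppose there is no such $M$. Then there are closed geodesics $\alpha_j$ in $\ker\psi$, simple in case (2), which have no crossing with slope in $[-j,j]$. The restriction of $f$ to a lift $\ell_j$ of $\alpha_j$ is periodic. So we may choose $x_j,y_j\in\ell_j$ as close together as possible subject to $f(x_j)=f(y_j)$ and $d(x_j,y_j)\geq R$.

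We claim that $d(x_j,y_j)\leq2R$. If not, then by minimality $f$ does not take the value $f(x_j)$ strictly between $x_j$ and $y_j$. The open segment therefore maps into one component of $X-\{f(x_j)\}$. Since $X$ is a tree, its image leaves and returns to $f(x_j)$ along the same edge. Thus there are interior points arbitrarily near $x_j$ and $y_j$ with equal images, contrary to minimality.

After translating and passing to a subsequence, $(\ell_j,x_j,y_j)$ converges to $(\ell,x,y)$, where $f(x)=f(y)$ and $d(x,y)\geq R$. If $\ell$ crossed a lift of $C$, the $\ell_j$ would eventually cross it with bounded slopes. In case (2) $\ell$ is simple, because crossing is an open condition. Hence $\ell\in\Lambda$, contradicting \eqref{qg}.
\end{proof}

\begin{prop}\label{twist}
If epimorphisms $\varphi_1$ and $\varphi_2$ onto free groups are both taut along $c$, then $\iota(\varphi_1\times\varphi_2\tau_c^k)\to\infty$ as $|k|\to\infty$.
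\end{prop}

\begin{proof}
Let $M$ serve for both in Lemma \ref{bounded}(2). A curve in $\ker\varphi_1$ crosses $c$ with a slope of absolute value at most $M$. A curve in $\ker(\varphi_2\tau_c^k)=\tau_c^{-k}(\ker\varphi_2)$ crosses $c$ with a slope of absolute value at least $|k|-M-2$. By Lemma \ref{slope}(2) their intersection number is at least $|k|-2M-2-E$.
\end{proof}

The first part of the next lemma is a form of a lemma of Baumslag \cite{Ba}.

\begin{lem}\label{eventual}
Let $\psi$ be injective off $C$.
\begin{enumerate}
\item If $1\neq w\in\pi$, then $\psi\tau_C^k(w)\neq1$ for all large $k$.
\item If the curve $\delta$ crosses every component of $C$, then $\psi$ is injective off $\tau_C^k(\delta)$ for all large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $k$ the geodesic of $\tau_C^k(w)$ has no crossing with slope in $[-M,M]$, so (1) follows from Lemma \ref{bounded}(1). By that lemma and Lemma \ref{slope}, once $k$ is large $\tau_C^k(\delta)$ crosses every closed geodesic in $\ker\psi$. This gives (2).
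\end{proof}

\section{Lowering the rank}

\begin{lem}[Birman--Series]\label{BS}
The number of $\gamma\in\pi$ such that $d(o,\gamma o)\leq L$ and some simple geodesic meets both $D$ and $\gamma D$ is bounded by a polynomial in $L$.
\end{lem}

\begin{proof}
This is the counting argument of \cite{BS}, which we recall. Fix a geodesic triangulation of $S$. A segment of a simple geodesic from $D$ to $\gamma D$, prolonged to end on edges and slightly perturbed, projects to an embedded normal arc meeting the edges $O(L)$ times. Up to an isotopy preserving the triangulation, such an arc is determined by the number of its segments cutting off each corner of each triangle and by the positions of its two ends. There are polynomially many possibilities, and each accounts for boundedly many $\gamma$.
\end{proof}

We now substitute a long word for a free generator, in the spirit of Merzlyakov \cite{Me}. It will be important that the word can be taken from any prescribed non-abelian subgroup.

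\begin{prop}\label{lower}
Let $H$ be a free group of rank two. For $i=1,2$ let $\psi_i:\pi\to F_i*\langle s\rangle$ be taut along $c$, where $F_i$ is free and $\langle s\rangle$ is infinite cyclic, and let $\lambda_i:H\to F_i$ be injective. Then there is an $h\in H$ such that both $\rho_i\psi_i$ are taut along $c$, where $\rho_i:F_i*\langle s\rangle\to F_i$ is the retraction with $\rho_i(s)=\lambda_i(h)$.
\end{prop}

Taking the two sets of data equal gives the corresponding statement for one homomorphism.

\begin{proof}
Use a basis of $F_i$ together with $s$, and let $f_i$ be an equivariant map for $\psi_i$. Let $\Lambda$ be the set of simple geodesics crossing no lift of $c$. Let $W_i$ be the set of reduced words $v^{-1}v'$, where $v$ and $v'$ are vertices of $f_i(\ell)$ for some $\ell\in\Lambda$. Since $f_i(\ell)$ is a subtree, $W_i$ is closed under taking subwords and inverses.

The number of words of length at most $L$ in $W_i$ is polynomially bounded. Indeed, after a translation we have $v\in f_i(D)$ and $v'\in\psi_i(\gamma)f_i(D)$, where $\ell$ meets $D$ and $\gamma D$. By \eqref{qg} we have $d(o,\gamma o)=O(L)$, and Lemma \ref{BS} applies.

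\textit{Choice of $h$.} The map $\lambda_i$ extends to an embedding $\bd H\to\bd F_i$ of the spaces of infinite reduced words. Let $Z_i$ be the closed set of those $\xi\in\bd H$ for which every prefix of $\lambda_i(\xi)$ is in $W_i$. A non-empty open subset of $\bd H$ contains $3^L$ points with distinct prefixes of length $L+O(1)$. Their images have distinct prefixes of length $O(L)$, since $\lambda_i$ is a quasi-isometric embedding. By the polynomial bound $Z_i$ is nowhere dense.

Thus $\bd H-(Z_1\cup Z_2)$ is uncountable. Orbits in $\bd F_i$ are countable, and only countably many points have non-trivial stabilizer. So we can choose $\xi,\eta\notin Z_1\cup Z_2$ such that, for both $i$, the points $\lambda_i(\xi)$ and $\lambda_i(\eta)$ have trivial stabilizers and lie in different $F_i$-orbits. Choose $h_j\in H$ with $h_j\to\xi$ and $h_j^{-1}\to\eta$. For instance, join a long prefix of $\xi$ to the inverse of a long prefix of $\eta$ by a letter which causes no cancellation. We show that $h_j$ works for all large $j$. Fix $i$, drop it from the notation, and put $u=\lambda(h_j)$.

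\textit{Bounded cancellation.} We claim that there is a $K$ such that, for all large $j$, all $w\in W\cap F$, and all $\epsilon,\epsilon'=\pm1$, at most $K$ pairs of letters cancel in each of
\[ wu^{\epsilon},\qquad u^{\epsilon}w,\qquad u^{\epsilon}wu^{\epsilon'}, \]
except in the last product when $w=1$ and $\epsilon'=-\epsilon$.

Choose $L$ so that the prefixes of length $L$ of $\lambda(\xi)$ and $\lambda(\eta)$ are not in $W$. For large $j$ these are prefixes of $u$ and $u^{-1}$. Hence fewer than $L$ letters at either end of $w$ can cancel against $u^{\pm1}$. This deals with the first two products, and with the third when $|w|\geq2L$. For each of the finitely many remaining $w$, the elements $u^{-\epsilon}$ and $wu^{\epsilon'}$ converge to distinct points of $\bd F$ as $j\to\infty$, by the choice of $\xi$ and $\eta$. Their common prefix thus has bounded length, and the claim follows.

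\textit{Conclusion.} Take $j$ so large that also $|u|>4K$. Consider a reduced word
\[ w=w_0s^{\epsilon_1}w_1\cdots s^{\epsilon_r}w_r\in W,\qquad w_t\in F,\quad \epsilon_t=\pm1,\quad r\geq1. \]
Each $w_t$ is in $W\cap F$. When $u$ is substituted for $s$, each block $u^{\pm1}$ loses at most $K$ letters at either end, so the cancellations on its two sides do not meet. Therefore
\[ |\rho(w)|\geq\sum_t|w_t|+r|u|-2K(r+1)\geq|w|. \]
The inequality $|\rho(w)|\geq|w|$ is trivial for $w\in F$.

Now let $\ell\in\Lambda$ meet $D$ and $\gamma D$. Then $\psi(\gamma)=vwv'$, where $w\in W$ and $v,v'$ have bounded length. So $|\rho\psi(\gamma)|\geq|\psi(\gamma)|-b'$ for a constant $b'$, and $\rho\psi$ is taut along $c$.
\end{proof}

\section{Curves with injective complement}

We begin with connected sums, in which tori are allowed as summands. Say that $\psi$ is \textit{faithful off} a curve $c$ if it is injective off $c$ and kills no loop which crosses $c$ exactly once. In genus at least two the second condition follows from the first: the commutator of such a loop with $c$ is represented by a non-trivial loop in $S-c$. On a torus with basis $c,d$ the homomorphism
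\begin{equation}\label{torus}
c\mapsto s^e,\qquad d\mapsto s\qquad(e\geq2)
\end{equation}
to $\langle s\rangle$ is faithful off $c$, since a loop crossing $c$ once maps to some $s^{ej\pm1}$.

Let $S_1,\dots,S_r$, $r\geq2$, be closed oriented surfaces with oriented curves $c_j\subset S_j$. Slit $S_j$ along a short arc which crosses $c_j$ once, from $p_j$ on the left to $q_j$ on the right. Then $c_j$ becomes an arc which starts on one lip of the slit and ends on the other. Glue the terminal lip of $S_j$ to the initial lip of $S_{j+1}$, with indices modulo $r$. The $p_j$ become a single point $p$, which is our basepoint, and the $q_j$ become a point $q$. The result is the connected sum $S$ of the $S_j$, and the arcs join to form a curve $c$. We call $(S,c)$ the \textit{sum} of the $(S_j,c_j)$. The lips form a graph $\Theta$ with $r$ edges from $p$ to $q$. Collapsing $\Theta$ gives an epimorphism
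\[ \kappa:\pi_1(S)\to\pi_1(S_1)*\cdots*\pi_1(S_r). \]

\begin{lem}\label{sum}
If each $\psi_j:\pi_1(S_j)\to G_j$ is faithful off $c_j$, then $(\psi_1*\cdots*\psi_r)\kappa:\pi_1(S)\to G_1*\cdots*G_r$ is injective off $c$.
\end{lem}

\begin{proof}
Each component of $S-c$ contains $p$ or $q$, and $\Theta-c$ consists of two trees, one containing each of these points. So an essential loop in $S-c$ based at $p$ or $q$ is homotopic to a product of paths with ends in $\{p,q\}$, each lying in one summand and missing $c$. Take such a product with the fewest factors. Then consecutive factors lie in different summands. Each factor is either an essential loop in $S_j-c_j$ or a path between $p$ and $q$. In the latter case it closes up along the slit to a loop crossing $c_j$ once. Hence each factor has non-trivial image in its $G_j$, and the product is non-trivial by the normal form theorem for free products.
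\end{proof}

The rest of the section produces a suitable curve inside $N$.

\begin{lem}\label{generic}
Let $\psi:\pi\to F$ be a homomorphism to a free group.
\begin{enumerate}
\item If $\tau$ is a multitwist and $w\in\pi$, then $\{k:\psi\tau^k(w)=1\}$ is finite or is all of $\Z$.
\item Let $\Gamma$ be a group generated by multitwists, and let $w_1,\dots,w_l\in\pi$. If for each $j$ some $\tau\in\Gamma$ has $\psi\tau(w_j)\neq1$, then a single $\tau\in\Gamma$ does so for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\psi\tau^k(w)=v_0z_1^kv_1\cdots z_r^kv_r$ for fixed $v_t,z_t\in F$. Embed $F$ in $PSL(2,\mathbf R)$ as a purely hyperbolic group, and lift the $z_t$ to matrices with positive eigenvalues. The entries of the product are then linear combinations of functions $\nu^k$ with $\nu>0$. Such a combination vanishes identically or has finitely many real zeros. Apply this to the two off-diagonal entries and to the difference of the diagonal entries.

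(2) Write all the given elements of $\Gamma$ in the form $\tau_1^{k_1}\cdots\tau_r^{k_r}$, using one list of multitwists in $\Gamma$. This gives an exponent vector for each $j$. By (1) we can change their first coordinates to a common value while keeping all $l$ inequalities. Do the same with each coordinate in turn.
\end{proof}

For a pair of pants $Y\subset S$ let $w_Y$ be the commutator of a basis of $\pi_1(Y)$. A homomorphism to a free group is injective on $\pi_1(Y)$ if and only if it does not kill $w_Y$. Decompositions into pants with non-elementary image appear in Gallo, Kapovich, and Marden \cite{GKM}. We need one consisting of meridians.

\begin{lem}\label{pants}
Let $U$ be a handlebody bounded by $S$. Let $\psi:\pi\to F$ have non-abelian image, where $F$ is free, and suppose that some meridian of $U$ is not in $\ker\psi$. Then $\psi$ is injective off some pants decomposition consisting of meridians of $U$.
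\end{lem}

\begin{proof}
Regard $U$ as a neighborhood of the graph obtained from a cycle of length $2g-2$ by joining opposite vertices. The edges give a pants decomposition by meridians. Removing a chord and an edge of the cycle leaves the graph connected, so each pair of pants has two boundary curves whose union does not separate $S$.

Let $\Gamma$ be generated by the multitwists which extend over $U$. It contains the following \textit{slides}. Cut $U$ along a non-separating disk, drag one copy of the disk around a simple loop in the boundary which misses the other copy, and reglue. By Lemma \ref{generic}(2) it suffices to find, for each pair of pants $Y$ separately, a $\tau\in\Gamma$ with $\psi\tau(w_Y)\neq1$. Suppose that for some $Y$ there is none.

Let $a_1,a_2\subset\bd Y$ have non-separating union, and extend them to a complete system of meridians $a_1,\dots,a_g$. Some $\psi(a_j)$ is non-trivial. If $\psi(a_1)=1$, slide one side of $a_j$ around a loop which crosses $a_1$ once and misses the other $a_i$. This takes $a_1$ to a band sum of $a_1$ and $a_j$, whose image is non-trivial. The same applies to $a_2$. By Lemma \ref{generic}(2), after replacing $\psi$ by some $\psi\tau$ we may assume that $\psi(a_1)$ and $\psi(a_2)$ are both non-trivial.

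Let $\Sigma$ be $S$ cut along $a_1\cup a_2$. Then $Y$ is a neighborhood of $A_1\cup e\cup A_2$, where $A_1,A_2$ are components of $\bd\Sigma$ and $e$ is an arc between them. Base loops at $e\cap A_1$. Let $x$ go around $A_1$, and let $y$ go along $e$, around $A_2$, and back. Let $Z$ be the centralizer of $\psi(x)$ in $F$. It is cyclic and malnormal, and it contains $\psi(y)$ because $\psi(w_Y)=1$.

The surface $\Sigma$ has a spine consisting of $A_1$ and disjoint arcs which have their ends on $A_1$ and miss $e$. Sliding $A_1$ along one of these arcs takes $Y$ to a pair of pants with group $\langle x,zyz^{-1}\rangle$, where the loop $z$ consists of the arc and paths in $A_1$. This group has abelian image, so $\psi(z)\in Z$ by malnormality. The loops $z$ and $x$ generate $\pi_1(\Sigma)$, which therefore maps into $Z$.

Finally, $\pi$ is generated by $\pi_1(\Sigma)$ and two stable letters. Each of them conjugates an element of $\pi_1(\Sigma)$ with non-trivial image into $\pi_1(\Sigma)$, so they too map into $Z$. Thus $\im\psi$ is cyclic, a contradiction.
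\end{proof}

\begin{prop}\label{curve}
Let $\varphi$ have type $(g;m,n)$ with $m,n\geq2$, and suppose that neither of $N_1,N_2$ contains the other. Then $N$ contains a curve off which both $\varphi_1$ and $\varphi_2$ are injective.
\end{prop}

\begin{proof}
Apply Lemma \ref{standard} to $\varphi_2$. One of the standard generators which normally generate $N_2$ is not in $N_1$. Choose it, together with a generator in $N_2$ from each of the other handles. These determine a handlebody $U$ whose meridians all lie in $N_2$ but do not all lie in $N_1$. By Lemma \ref{pants}, $\varphi_1$ is injective off a pants decomposition $C_1$ by meridians of $U$. By symmetry $\varphi_2$ is injective off a pants decomposition $C_2$ whose curves lie in $N_1$.

Some meridian $\delta$ of $U$ crosses every component of $C_1$. To obtain one, apply to any meridian a high power of a pseudo-Anosov map extending over $U$; such maps exist by \cite{FL}.

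Let $Y$ be a pair of pants of $C_1$. For large $k$ we have $\varphi_2\tau_{C_2}^k(w_Y)\neq1$ by Lemma \ref{eventual}(1). We also have $\varphi_1\tau_{C_2}^k(w_Y)\neq1$ for $k=0$, and hence for large $k$ by Lemma \ref{generic}(1). So for some $k$ both $\varphi_i$ are injective off $C=\tau_{C_2}^k(C_1)$. By Lemma \ref{eventual}(2) both are injective off $\tau_C^l\tau_{C_2}^k(\delta)$ for large $l$. Twists about curves in $N$ preserve $N$, so the components of $C$ and this last curve lie in $N$.
\end{proof}

\section{The case of an arbitrary image}

\begin{proof}[Proof of Theorem \ref{images}]
We may assume that $n\leq m$. Suppose $n\leq1$, and apply Lemma \ref{standard} to the first coordinate of any splitting homomorphism with image $P$. Both coordinates kill the curve $[a_1,b_1]$. Suppose next that $Q(\varphi)$ is free of rank $n$. By Lemma \ref{fiber}(3) any splitting homomorphism with image $P$ has the same kernel as its first coordinate, and this kernel contains a curve. Lemma \ref{loop} now gives (1).

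For (2), composing with a map which pinches off handles reduces us to the case $g'=g+1$. Write $S_0$ for the surface of genus $g$. By Lemma \ref{fiber}(3) and Proposition \ref{curve} there is a curve $c_0\in N$ off which both $\varphi_i$ are faithful. Let $(S,c)$ be the sum of $(S_0,c_0)$ and a torus $(T,c_1)$. Let $d$ be a loop which runs from $p$ to $q$ along an edge of $\Theta$ and returns through $T$ without meeting $c$. Then $c_1,d$ is a basis of $\pi_1(T)$. Since $d$ crosses $c$ once, $\pi_1(S)$ is generated by $\pi_1(S-c)$ and $d$.

Define $\chi:\pi_1(T)\to\langle s\rangle$ by $\chi(c_1)=s^2$ and $\chi(d)=s$. By Lemmas \ref{sum} and \ref{bounded}(1) the homomorphisms $\psi_i=(\varphi_i*\chi)\kappa$ are taut along $c$. Let $\Sigma$ be the component of $S_0-c_0$ containing the basepoint. The group $\pi_1(\Sigma)$ is free and non-abelian, and its normal subgroup $\pi_1(\Sigma)\cap N$ contains $c_0$. So this subgroup contains a free group $H$ of rank two. Apply Proposition \ref{lower} with $\lambda_i=\varphi_i|H$ to obtain $h\in H$.

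Let $\theta:\pi_1(S)\to\pi_1(S_0)$ be $\kappa$ followed by the retraction which sends $c_1$ to $h^2$ and $d$ to $h$. Then $\varphi_i\theta=\rho_i\psi_i$ is taut along $c$. The loop $h$ also lies in $S-c$, and $\theta(h)=h=\theta(d)$. Since $\theta$ is onto, it follows that
\begin{equation}\label{onto}
\theta(\pi_1(S-c))=\pi_1(S_0).
\end{equation}

Support $\tau_c$ in a thin annulus missing the basepoint, and put
\[ \varphi^{(k)}=\varphi_1\theta\times\varphi_2\theta\tau_c^k. \]
The twist fixes $\pi_1(S-c)$, so $P\subset\im\varphi^{(k)}$ by \eqref{onto}. It acts trivially modulo the normal closure of $c$, and $\theta(c)$ is conjugate to $c_0h^2\in N$. Hence $\theta(x)^{-1}\theta\tau_c^k(x)\in N$ for all $x$, and $\im\varphi^{(k)}\subset P$ by Lemma \ref{fiber}(1). Thus every $\varphi^{(k)}$ has image $P$, while $\iota(\varphi^{(k)})\to\infty$ by Proposition \ref{twist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
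Let $Q=\langle x_1,\dots,x_n\mid r_1,\dots,r_l\rangle$, and put $r_{l+1}=1$. On a surface of genus $n+\lceil l/2\rceil$ send the first $n$ pairs of standard generators to $(x_i,x_i)$ and $(1,1)$, and the remaining pairs to $(r_{2j-1},1)$ and $(1,r_{2j})$. The members of each pair commute, so this defines a splitting homomorphism. Its group is $Q$ by Lemma \ref{fiber}(2). Free groups of finite rank are Hopfian, so $Q$ is not free of rank $n$, and Theorem \ref{images}(2) applies.
\end{proof}

\section{The surjective case}

When $m=g$ there is no handle to spare, and the first coordinate cannot be lowered. We start instead from a connected sum of torus knots lying on a Heegaard surface of $S^3$, and show that a single relation in the second factor kills the fundamental group of every manifold obtained by twisting along it. For normal generators of knot groups other than meridians, compare \cite{SWW}.

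\begin{prop}\label{full}
For $g\geq3$ there are a curve $c\subset S$ and epimorphisms $\varphi_1,\varphi_2$ from $\pi_1(S)$ onto free groups of ranks $g$ and $g-1$, both taut along $c$, such that $\varphi_1\times\varphi_2\tau_c^k$ is onto for every $k$.
\end{prop}

\begin{proof}
Let $(S,c)$ be the sum of tori $(T_1,c_1),\dots,(T_g,c_g)$. We write $c_j$ also for the loop at $p$ which follows the arc of $c$ in $T_j$ just to its left. It misses $c$. Let $e$ be the edge of $\Theta$ between $T_1$ and $T_2$. Joining $c$ to $p$ along $e$, we have
\[ c=c_2c_3\cdots c_gc_1\quad\text{in }\pi_1(S). \]
Let $d_j$ be a loop which runs from $p$ to $q$ along a lip of $T_j$ and returns through $T_j$ without meeting $c$. For $j=1,2$ use the lip $e$. Then $c_j,d_j$ is a basis of $\pi_1(T_j)$. With a suitable direction of twisting,
\begin{equation}\label{formula}
\tau_c^k(c_j)=c_j,\qquad\tau_c^k(d_j)=c^kd_j\qquad(j=1,2).
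\end{equation}

Put $e_2=3$, and $e_j=2$ for $j\neq2$. By means of $\kappa$ define epimorphisms $\varphi_1$ and $\psi$ onto the free groups on $x_1,\dots,x_g$ and on $y_1,\dots,y_g$ by
\[ \varphi_1(c_j)=x_j^{e_j},\quad\varphi_1(d_j)=x_j,\qquad\psi(c_j)=y_j^{e_j+1},\quad\psi(d_j)=y_j. \]
By \eqref{torus} and Lemmas \ref{sum} and \ref{bounded}(1) both are taut along $c$.

Let $F_2$ be free on $y_1,y_3,\dots,y_g$. Embed $\langle y_1,\dots,y_g\rangle$ in $F_2*\langle s\rangle$ by fixing $F_2$ and sending $y_2$ to $sy_1s^{-1}$. This preserves tautness. Now apply Proposition \ref{lower} to the rank two subgroup
\[ H=\langle y_1^3,\ y_3^3\cdots y_g^3\rangle\subset F_2. \]
We obtain an $h\in H$ such that the epimorphism $\varphi_2:\pi_1(S)\to F_2$, defined from $\psi$ by the substitution
\begin{equation}\label{relation}
y_2=hy_1h^{-1},
\end{equation}
is taut along $c$.

We show that $Q=Q(\varphi_1\times\varphi_2\tau_c^k)$ is trivial, using Lemma \ref{fiber}(2). Let $\mu$ be the image of $\varphi_2(c)^k$ in $Q$. By \eqref{formula} the relations
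\[ x_j^{e_j}=y_j^{e_j+1},\qquad x_j=\mu y_j\qquad(j=1,2) \]
hold in $Q$. Both $x_j$ and $y_j$ commute with $y_j^{e_j+1}$, so $\mu$ commutes with $y_1^3$ and $y_2^4$. It also commutes with $\varphi_2(c)=y_2^4(y_3^3\cdots y_g^3)y_1^3$. Therefore $\mu$ commutes with $H$, and in particular with $h$. By \eqref{relation} it commutes with $y_1^4$, hence with $y_1$, and hence with $y_2$.

The relations $(\mu y_j)^{e_j}=y_j^{e_j+1}$ now read $y_1=\mu^2$ and $y_2=\mu^3$. Then \eqref{relation} gives $\mu^3=\mu^2$, so $\mu=1$. Since $\tau_c^k$ acts trivially modulo the normal closure of $c^k$, we have $\varphi_1(x)=\varphi_2(x)$ in $Q$ for all $x\in\pi_1(S)$. Thus $x_j=y_j$ and $x_j^{e_j}=y_j^{e_j+1}$ for every $j$, and $Q=1$. Lemma \ref{fiber}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
If $n=g$, the assertions are Theorem \ref{known}. If $n\leq1$, they hold because every splitting homomorphism has an essential factorization, by Theorem \ref{images}(1). Let $2\leq n<g$. An epimorphism has $Q(\varphi)=1$ and so satisfies none of (a)--(d). It remains to construct the epimorphisms.

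Suppose $m<g$. Take bases $x_1,\dots,x_m$ of $F_1$ and $y_1,\dots,y_n$ of $F_2$. In genus $g-1$ send $a_i$ to $(x_i,1)$ for $i\leq m$, send $b_i$ to $(1,y_i)$ for $i\leq n$, and kill the other standard generators. This is an epimorphism, and Theorem \ref{images}(2) gives the required family in genus $g$.

Suppose $m=g$, and take $c,\varphi_1,\varphi_2$ from Proposition \ref{full}. Apply Proposition \ref{lower} to the second coordinate $g-1-n$ times, each time using any rank two subgroup of the factor which is retained. This gives an epimorphism $\rho$ onto a free group of rank $n$ such that $\rho\varphi_2$ is taut along $c$. The homomorphisms $\varphi_1\times\rho\varphi_2\tau_c^k$ are onto and have type $(g;g,n)$. Their invariants $\iota$ tend to infinity by Proposition \ref{twist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The case $n=0$ is Lemma \ref{standard}. The case $n=g$ is Hempel's form \cite{He} of the Poincar\'e Conjecture, and the case $2\leq n<g$ is Theorem \ref{types}. Let $n=1$, so that $F_2=\Z$, and put $\varphi_1$ in the form of Lemma \ref{standard}.

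If $m<g$, set $\varphi_2(a_1)=k$ and $\varphi_2(b_g)=1$, and let $\varphi_2$ vanish on the other generators. Then $\varphi$ is onto. The cup products of $\varphi_2$ with the classes in $\varphi_1^*H^1(F_1;\Z)$ form the subgroup $k\Z$ of $H^2(S;\Z)=\Z$, so $|k|$ is an invariant.

If $m=g$ and $\varphi$ is onto, the integers $\varphi_2(a_i)$ have greatest common divisor one. By handle slides in the handlebody with meridians $a_i$, which preserve $N_1$, we may assume that $\varphi_2(a_1)=1$ and $\varphi_2(a_i)=0$ for $i>1$. Twists about meridians homologous to $a_1+a_i$ then make $\varphi_2(b_i)=0$ for $i>1$, and twists about $a_1$ make $\varphi_2(b_1)=0$. Both kernels are now standard, so there is one class.
\end{proof}

\end{document}
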